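# Lattices of minimum covolume in higher-rank simple groups over local function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F=\mathbb F_q((t^{-1}))$. We show that $G(\mathbb F_q[t])$ is, up to automorphism, the unique lattice of minimum covolume in $G(F)$, for every simply connected Chevalley group $G$ of rank at least 2 and every $q$. More generally, we find the minimum covolume and all minimizers in every simply connected, absolutely almost simple $F$-group of rank at least 2 that splits over a tame extension. Uniqueness fails in exactly three families.

## 1. Introduction

Let $F=\mathbb F_q((t^{-1}))$ have characteristic $p$, and let $G$ be a simply connected, absolutely almost simple $F$-group.

**Previous results.** Lubotzky [L] showed that $\mathrm{SL}_2(\mathbb F_q[t])$ has minimum covolume in $\mathrm{SL}_2(F)$. In rank at least 2, Salehi Golsefidy [SG1] showed that $G(\mathbb F_q[t])$ is the unique minimizer up to automorphism, provided that:

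- $G$ is split, of classical type or of type $E_6$;
- $p>5$;
- $q>9$ unless $G$ is of type $A$.

In [SG3] he proved that minimizers are non-uniform, assuming Weil's conjecture on Tamagawa numbers. That conjecture is now a theorem of Gaitsgory and Lurie [GL]. Real analogues of [SG1] are known for $\mathrm{SL}_n$ [Thi] and $\mathrm{Sp}_{2n}$ [DHK]. To my knowledge, [SG1] is the best higher-rank classification over $F$.

**New results.** We first remove all restrictions on the type, on $p$ and on $q$.

**Theorem 1.** *Let $G$ be split of rank at least 2, of any type, and let $q$ be any prime power. Up to an automorphism of $G(F)$, the group $G(\mathbb F_q[t])$ is the unique lattice of minimum covolume.*

To treat non-split groups we need some notation. For a simple group over any field, the Galois group acts on the Dynkin diagram through a finite group $\Delta$. The *associated field* is the corresponding Galois extension if $|\Delta|\le3$, and a cubic subfield of it if $\Delta=S_3$.

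Let $L/F$ be the associated field of $G$, with ramification index $e$. Call $G$ *tame* if $p\nmid e$. This always holds if $p\ge5$ or if $G$ is an inner form. If $G$ is tame and $e>1$, we choose $t$ so that $L=F(t^{1/e})$.

For a parahoric subgroup $P$, let $M_P$ be the reductive quotient of its special fibre, and let $|M_P|$ be its number of rational points. Let $\mathcal M$ be this quotient for a special parahoric of the quasi-split inner form, taken hyperspecial if possible. Write
$$|\mathcal M|=q^{\dim\mathcal M}\prod_i(1-\varepsilon_iq^{-d_i}),$$
with the usual degrees $d_i$ and roots of unity $\varepsilon_i$. Put
$$\lambda(P)=\frac{|\mathcal M|_{p'}}{|M_P|_{p'}},\qquad \lambda_G=\min_P\lambda(P),\qquad Z_0=\prod_i(1-\varepsilon_iq^{1-d_i})^{-1},$$
where the subscript $p'$ denotes the prime-to-$p$ part. Then $\lambda_G=1$ if $G$ is quasi-split. The other values are tabulated in §2.

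Normalize Haar measure by $\operatorname{vol}(P)=q^{(\dim G-\dim M_P)/2}|M_P|$. This does not depend on $P$, and for split $G$ it is the normalization of [SG1]. Define
$$V(G)=q^{(\dim G-\dim\mathcal M)/2}\,Z_0\,\lambda_G .$$

Let $k=\mathbb F_q(t)$, and let $H$ be a $k$-group with $H_F\cong G$ and associated field $\ell$. Write $\Lambda(H)$ for any group $H(k)\cap\prod_{v\ne\infty}P_v$, where $(P_v)$ is a coherent family of parahorics of maximal volume. We consider the following $H$.

- **(S)** The field $\ell$ is the constant extension of degree $[L:F]$ if $e=1$, and is $k(t^{1/e})$ if $e>1$. The group $H$ is quasi-split outside $\{0,\infty\}$.
- **(Q)** Only when $G$ has type $D_r$ with $r$ even, has $e=2$, and is not quasi-split. Here $\ell=k(\sqrt t)$, and $H$ is quasi-split outside $\{1,\infty\}$.
- **(T)** Only when $e=3$. Here $H$ is quasi-split and $\ell=\mathbb F_q(u)$, where $t=u^3+cu$ and $c\in\mathbb F_q^\times/\mathbb F_q^{\times2}$.

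**Theorem 2.** *Let $G$ be tame of $F$-rank at least 2, and let $q$ be arbitrary. Every lattice in $G(F)$ has covolume at least $V(G)$. Up to automorphism, equality holds exactly for the lattices $\Lambda(H)$ with $H$ as in (S), (Q) or (T). The number of minimizers up to automorphism is:*

- *2 if $G$ is a ramified $\mathrm{SU}_{2m+1}$;*
- *2 if $G$ is as in (Q);*
- *3 if $e=3$ and $q$ is odd, and 2 if $e=3$ and $q$ is even;*
- *1 in all other cases.*

Theorem 1 is the split case. We make no claim about rank one or about wildly ramified $G$. Wild ramification of a competing global form at other places is allowed throughout.

The framework of the proof is that of Borel and Prasad [BP]: arithmeticity, Prasad's volume formula, and Rohlfs' cohomological description of normalizers. It was applied in positive characteristic in [SG2]. The additional work here is an index estimate and an exact comparison of local factors, both sharp enough for all $q$.

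## 2. Local facts

In this section $K$ is any local field of characteristic $p$ with residue field $\mathbb F_q$. The $K$-group $H$ is simply connected and absolutely almost simple, of absolute rank at least 2, with centre $\mu$. Cohomology of $\mu$ is flat cohomology. We use Bruhat–Tits theory as in [Ti].

The degrees $d_i\ge2$ are distinct, except that $r$ occurs twice in type $D_r$ with $r$ even. In that case $r-1$ is not a degree, and we may replace one copy of $r$ by $r-1$ in estimates. Hence
$$\frac{|\mathcal M|}{q^{\dim\mathcal M}}\ge\prod_{i\ge2}(1-q^{-i})>1-\frac1{q(q-1)},\qquad Z_0<4. \tag{1}$$

The volume of $P$ is proportional to $|M_P|_{p'}$. So minimizing $\lambda(P)$ means maximizing volume.

### The adjoint group

Let $\breve K$ be the maximal unramified extension of $K$. Over $\breve K$ the group $H$ is quasi-split, and a maximal torus $T$ of a Borel subgroup is induced, as is $T^{\rm ad}$. Thus $H^1(\breve K,\mu)=T^{\rm ad}(\breve K)/T(\breve K)$. The type-preserving translations of the apartment are those coming from $T(\breve K)$. This gives:

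> $(*)$ An element of $H^{\rm ad}(\breve K)$ acts trivially on the affine Dynkin diagram if and only if its class in $H^1(\breve K,\mu)$ comes from the maximal bounded subgroup of $T^{\rm ad}(\breve K)$.

Let $\Xi$ be the image of $H^{\rm ad}(K)$ in the automorphism group of this diagram. Its order divides that of $\mu$, and is at most 2 in outer type $A$. Let $\xi(P)$ be the prime-to-$p$ part of the order of the stabilizer in $\Xi$ of the type of $P$.

### Groups that are not quasi-split

Put
$$u_r=\prod_{i=1}^r\bigl(q^i+(-1)^i\bigr),\qquad w_j=\prod_{i=1}^j(q^{4i-2}-1),\qquad c_r=\frac{(q^r-1)(q^{r-1}-1)}{q+1}.$$

The table lists all non-quasi-split $H$, with $j=\lfloor r/2\rfloor$. The third column gives, up to isogeny, the groups $M_P$ for maximal $P$. They are obtained by deleting one Frobenius orbit from the local index in [Ti, §4]. In row 7, the value $\alpha=2$ gives a non-maximal $P$. The torus $T_2$ has order $q^2+q+1$.

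| | $H$ | $M_P$ | $\lambda_H$ |
|---|---|---|---|
|1| $\mathrm{SL}_m(\mathcal D)$, index $\kappa\ge2$, $n=m\kappa$ | $\ker(\mathrm{GL}_m(q^\kappa)\to\mathbb F_q^\times)$ | $\prod_{0<i<n,\ \kappa\nmid i}(q^i-1)$ |
|2| unramified $\mathrm{SU}_{2m}$ | $S(\mathrm U_\alpha\times \mathrm U_{2m-\alpha})$, $\alpha$ odd | $\frac{q^{2m}-1}{q+1}$ |
|3| ramified $\mathrm{SU}_{2m}$ | $\mathrm{SO}^-_{2\alpha}\times\mathrm{Sp}_{2m-2\alpha}$, $\alpha\ge1$ | $q^m-1$ |
|4| $B_r$ | $\mathrm{SO}^-_{2\alpha}\times\mathrm{SO}_{2r+1-2\alpha}$, $\alpha\ge1$ | $q^r-1$ |
|5| $C_r$ | $\mathrm{Sp}_\alpha(q^2)\times \mathrm U_{r-\alpha}$, $\alpha$ even | $w_j$ ($r$ even), $u_r$ ($r$ odd) |
|6| $D_r$, orthogonal | $\mathrm{SO}^-_{2\alpha}\times\mathrm{SO}^-_{2r-2\alpha}$, $0<\alpha<r$ | $c_r$ |
|7| $D_r$, quaternionic | $\mathrm{SO}^+_\alpha(q^2)\times \mathrm U_{r-\alpha}$, $\alpha\ge0$ even | $u_{r-1}$ |
|8| $D_r$, quaternionic | $\mathrm{SO}^-_\alpha(q^2)\times \mathrm U_{r-\alpha}$, $\alpha\ge2$ even | $w_j$ ($r$ even), $c_rw_j$ ($r$ odd) |
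|9| $D_r$, ramified quaternionic | $\mathrm{SO}_\alpha(q^2)\times \mathrm U_{r-\alpha}$, $\alpha$ odd | $u_{r-1}$ ($r$ even), $w_j$ ($r$ odd) |
|10| $E_6$ | ${}^3D_4T_2$, $A_2(q^3)$, $A_1(q^3)A_1T_2$ | $\frac{(q^4-1)(q^5-1)(q^8-1)(q^9-1)}{q^2+q+1}$ |
|11| $E_7$ | ${}^2E_6\mathrm U_1$, ${}^2A_7$, ${}^2D_4A_1(q^2)\mathrm U_1$, $A_3(q^2)A_1$, $A_2(q^2)A_2\mathrm U_1$ | $\frac{(q^5-1)(q^9-1)(q^{14}-1)}{q+1}$ |

Rows 6 and 10 are inner forms. Row 7 is inner for $r$ even and row 8 is inner for $r$ odd; otherwise these two rows are unramified outer forms. For $r=4$, rows 6 and 7 coincide, and we count that group in row 6 only. With this convention, $K$-rank at least 2 forces $m\ge3$ in rows 1–3, $r\ge3$ in row 4, $r\ge4$ in rows 5–6, and $r\ge5$ in rows 7–9.

*Verification of the last column.* Row 1 is immediate. In rows 10 and 11, the order formulas show that the first group listed has the largest $|M_P|_{p'}$.

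In rows 2–9, $|M_P|_{p'}$ is strictly log-convex in $\alpha$, because the ratio of consecutive orders increases along each classical series. So its maximum is at an endpoint. In rows 2 and 6 the endpoints are symmetric. In rows 3 and 4 the largest $\alpha$ wins.

For the other rows put $\Phi_j=\prod_{i=1}^j(q^{2i-1}+1)$ and $\Psi_j=\prod_{i=1}^j(q^{2i}+1)$. The value at the smallest $\alpha$, divided by the value at the largest, is as follows.

| row | $r=2j$ | $r=2j+1$ |
|---|---|---|
|5| $\Phi_j/\Psi_j<1$ | $\Phi_{j+1}/((q+1)\Psi_j)>1$ |
|7| $\Phi_j/\Psi_{j-1}>1$ | $\Phi_{j+1}/((q+1)\Psi_{j-1})>1$ |
|8| $(q^2+1)\Phi_{j-1}/\Psi_j<1$ | $(q^2+1)\Phi_j/((q+1)\Psi_j)<1$ |

Each inequality holds factor by factor. Row 9 has the same orders as row 5 with $r-1$ in place of $r$. Evaluating at the winning endpoint gives the last column. ∎

Each polynomial $\lambda_H$ in the table increases with $q$. Its degree is $\delta=(\dim\mathcal M-\dim M_P)/2$, for $P$ of maximal volume. By inspection,
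$$\lambda_H<q^\delta,\qquad\text{and}\qquad\lambda_H>q^\delta/2\ \text{ if }q\ge4. \tag{2}$$
For $j\ge2$, comparing factors gives
$$q+1<\frac{w_j}{u_{2j-1}}=\frac{\Phi_j}{\Psi_{j-1}}<2q^j,\qquad 1<\frac{u_{2j}}{w_j}=\frac{\Psi_j}{\Phi_j}<q^j<c_{2j+1}, \tag{3}$$
$$u_{2j}/w_j\ge\tfrac{10}4\cdot\tfrac{82}{28}>7\quad\text{if }q\ge3. \tag{4}$$

**Lemma 3.**

(a) *If $H$ is quasi-split and $P$ has maximal volume, then $\lambda(P)=\xi(P)=1$. Otherwise $\lambda(P)>\xi(P)$, except that $\lambda(P)=\xi(P)=3$ when $q=2$ and $H$ is anisotropic of type $A_2$.*

(b) *The parahorics of maximal volume form one $H^{\rm ad}(K)$-orbit, except in ramified $\mathrm{SU}_{2m+1}$, where they form two.*

*Proof.* (a) Suppose $H$ is quasi-split and $P$ is special, and hyperspecial if possible. Then $\lambda(P)=1$. Also $\xi(P)=1$, since $\Xi$ acts freely on the special nodes of the affine diagram. Now let $(H,P)$ be any other pair.

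If $H=\mathrm{SL}_n$, then $\lambda(P)$ counts partial flags, so $\lambda(P)\ge(q^n-1)/(q-1)>n$. In row 1 we have $\lambda(P)\ge q^{n-1}-1\ge n$, with equality only in the stated exception.

In all remaining cases $\xi(P)\le4$. Let $r'$ be the absolute rank of $\mathcal M$. Prasad [P, Prop. 2.10(iv)] proves that
$$\lambda(P)\,\frac{q^{\dim\mathcal M}}{|\mathcal M|}=\frac{q^{(\dim M_P+\dim\mathcal M)/2}}{|M_P|}\ge\frac{q^{r'+1}}{q+1}.$$
Suppose $r'\ge2$. By (1), $\lambda(P)>5$ for $q\ge3$, and $\lambda(P)>2^{r'}/3>1$ for $q=2$. When $q=2$ we have $\xi(P)=1$ outside type $E_6$, while in type $E_6$ we have $\xi(P)\le3$ and $r'\ge4$. So $\lambda(P)>\xi(P)$.

If $r'=1$, then $H$ is a ramified $\mathrm{SU}_3$ and $P$ is an Iwahori subgroup. Here $\lambda(P)=q+1$ and $\xi(P)=1$.

(b) Hyperspecial parahorics are conjugate under $H^{\rm ad}(K)$ [Ti, 2.5]. A ramified quasi-split group has one or two types of special vertices. When it has two, $\Xi$ exchanges them, except for $\mathrm{SU}_{2m+1}$, whose affine diagram has no symmetry. In the table, several types attain the maximum only in rows 1, 2, 6 and 7, and there $\Xi$ permutes them transitively. ∎

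## 3. Global setup

From now on $G$ is as in Theorem 2, and $\Gamma$ is a lattice in $G(F)$.

**Arithmeticity** ([M, Ch. IX], [V]). There are a global field $k$, a place $\infty$ with $k_\infty\cong F$, and a $k$-group $H$ with $H_F\cong G$, such that $\Gamma$ is commensurable with the group of points of $H$ integral outside $\infty$. The commensurator in $H^{\rm ad}(F)$ is $H^{\rm ad}(k)$ [BP, §1], so $\Gamma$ maps into $H^{\rm ad}(k)$. We call the places $v\neq\infty$ *finite*.

At each finite $v$ the image of $\Gamma$ is bounded, so it fixes a point of the building. For almost all $v$ we take the standard hyperspecial vertex. The stabilizers $P_v\subset H(k_v)$ form a coherent family of parahorics, and $\Gamma$ normalizes the lattice
$$\Lambda=H(k)\cap\prod_{v\ne\infty}P_v.$$
It suffices to treat $\Gamma\Lambda$. So we assume $\Lambda\subset\Gamma$, and then $\Gamma\cap H(k)=\Lambda$.

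We use the following notation.

- The field $k$ has constant field $\mathbb F_b$ and genus $g$, and $d=\deg\infty$. Thus $q=b^d$. Put $x=g+d-1\ge0$.
- The associated field $\ell$ of $H$ has degree $\nu\le3$ and genus $g_\ell$. It is either a *constant* extension (including $\ell=k$) or *geometric*.
- The integer $f$ is the degree of the part of the discriminant of $\ell/k$ away from $\infty$.
- We write $q_v$ for the size of the residue field at $v$, and put $\lambda_v=\lambda(P_v)$ and $\xi_v=\xi(P_v)$.
- The group $A=\mu(k_s)$ has order $a$, the prime-to-$p$ part of the order of $\mu$. Thus $\xi_v\le a$.

Since $G$ is tame, the discriminant exponent at $\infty$ is $e-1$. For geometric $\ell$ this gives
$$2g_\ell-2=\nu(2g-2)+f+(e-1)d. \tag{5}$$

**Classification of forms.** Let $X$ be the character group of $\mu$, and let $\Delta_v\subset\Delta$ be the decomposition groups. By [H] and [Tha], $H^1(k,H)=1$, and inner twists of the quasi-split form are classified by $H^2(\cdot,\mu)$, locally and globally. Class field theory gives the exact sequence
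$$0\to H^2(k,\mu)\to\bigoplus_v\operatorname{Hom}(X^{\Delta_v},\mathbb Q/\mathbb Z)\to\operatorname{Hom}(X^\Delta,\mathbb Q/\mathbb Z).$$
So, for given $\ell$, the group $H$ is determined by characters $\chi_v$ of $X^{\Delta_v}$. These are almost all zero and are subject only to
$$\sum_v\chi_v|_{X^\Delta}=0. \tag{6}$$
The group $H$ is quasi-split at $v$ exactly when $\chi_v=0$. In particular, the groups (S), (Q) and (T) exist.

In type $D_r$ with $r\ge5$, the group $H$ is quaternionic at $v$ exactly when $\chi_v$ is nonzero on the central character of the vector representation. Hence (6) gives:

> $(**)$ If $G$ is in rows 7–9, then $H$ is in rows 7–9 at some finite place.

**The volume formula.** Define $s$ by the absolute type:

- in type $A_{n-1}$, $s=(n-1)(n+2)/2$ for $n$ odd and $s=(n-2)(n+1)/2$ for $n$ even;
- in type $D_r$, $s=2r-1$;
- in type $E_6$, $s=26$;
- otherwise $s=0$, and then $f=0$.

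Then $s(e-1)=\dim G-\dim\mathcal M$. If $s>0$, then $s\ge5$ and $2^s\ge a^2$.

Apply Prasad's formula [P, Thm. 3.7], with Tamagawa number 1 by [GL]. For the measure giving $P$ the volume $|M_P|\,q^{-(\dim M_P+\dim\mathcal M)/2}$, the covolume of $\Lambda$ is
$$b^{(g-1)\dim G}\,(b^fq^{e-1})^{s/2}\,Z\prod_{v\ne\infty}\lambda_v,\qquad\text{where}\quad Z=\prod_{v\ne\infty}\frac{q_v^{\dim\mathcal M_v}}{|\mathcal M_v|}>1 .$$
In our normalization this becomes
$$\operatorname{covol}(\Lambda)=b^{\,x\dim G+sf/2}\,Z\prod_{v\ne\infty}\lambda_v. \tag{7}$$

By the order formulas, $Z$ is a product over the degrees $d_i$ of the absolute Weyl group. A degree contributes $\zeta_k(d_i)$, unless it is twisted by $\Delta$, in which case it contributes $(\zeta_\ell/\zeta_k)(d_i)$. Euler factors above $\infty$ are omitted. The twisted degrees are the odd ones in type $A$, one copy of $r$ in type $D_r$, and $5,9$ in type $E_6$. For $\nu=3$, the two degrees equal to 4 together contribute one factor $(\zeta_\ell/\zeta_k)(4)$.

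**Minimal fields.** Suppose $x=0$, so that $k$ is a rational function field $\mathbb F_q(t)$ and $\infty$ is the pole of $t$. Call $\ell$ *minimal* if $f\le e-1$.

By (5), a minimal $\ell$ is either constant with $e=1$, or has $\nu=e$, $f=e-1$ and $g_\ell=0$. In the second case $\ell=\mathbb F_q(u)$, and $t$ is a polynomial of degree $e$ in $u$. After affine changes of $t$ and $u$, we have $t=u^2$, or $t=u^3+cu$ with $c\in\mathbb F_q$ defined up to nonzero squares.

For minimal $\ell$ we have $\Delta_\infty=\Delta$, and the functions in $\ell$ that are regular away from $\infty$ form a polynomial ring. The description of $Z$ then gives $Z=Z_0$. Therefore
$$\operatorname{covol}(\Lambda)=V(G)\,\lambda_G^{-1}\prod_{v\ne\infty}\lambda_v\qquad(x=0,\ \ell\text{ minimal}). \tag{8}$$
Thus all the lattices in Theorem 2 have covolume $V(G)$. For (Q), this uses that rows 7 and 9 have the same $\lambda_H$ when $r$ is even.

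## 4. The index of $\Lambda$ in $\Gamma$

Let $\mathcal G=\operatorname{Gal}(k_s/k)$. Fix an embedding $k_s\subset F_s$, with decomposition group $\mathcal G_\infty$.

Let $\Sigma$ be empty or consist of one finite place. Let $C(\Sigma)$ be the group of continuous cocycles $z:\mathcal G\to A$ that vanish on $\mathcal G_\infty$ and restrict to a coboundary on the inertia group of every finite $v\notin\Sigma$. Put $h=|C(\emptyset)|$.

Let $\Gamma_\Sigma\subset\Gamma$ be the subgroup acting trivially on the affine diagrams at all finite $v\notin\Sigma$.

**Lemma 4.** *The group $\Gamma_\Sigma/\Lambda$ embeds in $C(\Sigma)$, and $[\Gamma:\Gamma_\Sigma]\le\prod_{v\notin\Sigma}\xi_v$.*

*Proof.* An element $\gamma\in\Gamma$ lies over a $k$-point of $H^{\rm ad}$, so its coordinates are algebraic over $k$. They lie in $F$, which is separable over $k$. Hence $\gamma\in H(k_s\cap F)$.

The cocycle $z_\gamma(\sigma)=\gamma^{-1}\sigma(\gamma)$ takes values in $A$ and vanishes on $\mathcal G_\infty$. The map $\gamma\mapsto z_\gamma$ is a homomorphism with kernel $\Lambda$. In particular, $\Gamma/\Lambda$ has order prime to $p$. Since $\Gamma$ preserves the type of each $P_v$, the second claim follows.

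Let $\gamma\in\Gamma_\Sigma$ and $v\notin\Sigma$. By $(*)$, the class of $\gamma$ over $\breve k_v$ comes from a product of unit groups of strictly henselian rings. These groups are $a$-divisible, so the prime-to-$p$ component of the class vanishes. That component is the class of $z_\gamma$ restricted to inertia. ∎

When $\nu\le2$, let $Y$ be the smooth projective curve with function field $\ell\overline{\mathbb F}_p$, and put $N=\operatorname{Gal}(k_s/\ell\overline{\mathbb F}_p)$. The group $N$ acts trivially on $A$, and $\mathcal G/N$ is abelian. For $z\in C(\Sigma)$, the restriction $z|_N$ is a $\mathcal G$-equivariant homomorphism. It is unramified at all points of $Y$ not above $\Sigma$.

**Lemma 5.** *If $(x,f)\ne(0,0)$, then $h\le a^{4x+f-1}$.*

*Proof.* First let $\nu\le2$. There are at most $a^{2g_\ell}$ possibilities for $z|_N$. A cocycle vanishing on $N$ and on $\mathcal G_\infty$ is determined by its values on lifts of generators of $\mathcal G/N\mathcal G_\infty$.

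The order of this group is the number of points of $Y$ above $\infty$. It is $2d$ if $\ell$ is geometric and $e=1$, and $d$ otherwise. So at most $d$, respectively $d-1$, generators are needed. By (5), $h\le a^E$, where
$$E=\begin{cases}2g+d-1&\ell\text{ constant},\\ 4g+f+d-2&\ell\text{ geometric},\ e=1,\\ 4g+f+2d-3&e=2.\end{cases}$$
In each case $E\le4x+f-1$.

Now let $\nu=3$. We may assume $p$ is odd, so $a=4$. The module $A$ is a direct summand of $\operatorname{Ind}_\ell^k(\mathbb Z/2)$. By Shapiro's lemma, the class of $z$ is determined by a quadratic character of $\operatorname{Gal}(k_s/\ell)$. This character is everywhere unramified and is split above $\infty$. The coboundaries in $C(\emptyset)$ come from $A^{\mathcal G_\infty}$, which has order at most $2^{3-e}$. Thus
$$h\le2^{3-e}\cdot2^{2g_\ell+1}.$$
This is at most $2^{2x+3}$ for constant $\ell$, and at most $2^{6x+f-1}$ for geometric $\ell$. In each case it is at most $4^{4x+f-1}$. ∎

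Suppose $x=0$, $\ell$ is minimal and $\nu\le2$. Call a finite place *simple* if only one point of $Y$ lies above it. For $e=1$ the simple places are those of degree one. For $e=2$ the only simple place is $t=0$.

**Lemma 6.** *Let $x=0$.*

(a) *If $\ell$ is minimal, then $h=1$. If moreover $\nu\le2$ and $v$ is simple, then $C(\{v\})=0$.*

(b) *Let the type be $D_r$, and let $\ell$ be geometric quadratic, with $f=2$ and $\infty$ split. If $\Sigma$ is empty or is a ramified place of degree one, then $|C(\Sigma)|\le2$.*

*Proof.* If $\nu=3$ in (a), then $A^{\mathcal G_\infty}=0$. An unramified quadratic character of a rational function field that splits at a rational place is trivial. So $h=1$ by the previous proof.

In all other cases $Y=\mathbb P^1$, and $z|_N$ ramifies at no more than one point. Since $p\nmid a$, it follows that $z|_N=0$. In (a) we have $\mathcal G=N\mathcal G_\infty$, so $z=0$.

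In (b) we may assume $p$ is odd. Then some ramified place lies outside $\Sigma$. Take $\sigma\notin N$ in its inertia group. The cocycle $z$ is determined by $z(\sigma)\in(\sigma-1)A$. Here $\sigma$ acts on $A$ by the diagram involution, so $|(\sigma-1)A|=2$. ∎

## 5. The lower bound

Put $\rho=\operatorname{covol}(\Gamma)/V(G)$. By (7) and Lemma 4,
$$\rho\ \ge\ \frac{b^{\,x\dim G+sf/2}\,Z}{V(G)\,|C(\Sigma)|}\ \prod_{v\in\Sigma}\lambda_v\prod_{v\notin\Sigma}\frac{\lambda_v}{\xi_v}, \tag{9}$$
where $v$ runs over finite places. Each $\lambda_v/\xi_v$ is at least 1, by Lemma 3. Unless stated otherwise, $\Sigma=\emptyset$. Let $\delta$ be the degree of $\lambda_G$, with $\delta=0$ for quasi-split $G$.

### Step 1. If $x\ge1$, then $\rho>1$

Let $M=M_P$ for a parahoric $P\subset G(F)$ of maximal volume. By (1), (2) and $d\le2x$,
$$V(G)<4q^{(\dim G-\dim M)/2}\le4b^{\,x(\dim G-\dim M)}.$$
By Lemma 5 and $b^{sf/2}\ge a^f$,
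$$\rho>\frac{2^{x\dim M}}{4a^{4x-1}}\ge\left(\frac{2^{\dim M}}{\max(a,4)^4}\right)^{x}.$$
Since $G$ has rank at least 2, we have $\dim M\ge8$. This settles the case $a\le4$. Otherwise the type is $A_{n-1}$ with $n\ge5$. Then $\dim M\ge2n$, and $4^n\ge n^4\ge a^4$.

### Step 2. If $x=0$ and $\ell$ is not minimal, then $\rho>1$

Here $\ell$ is geometric, so $s>0$. By (5), $f=e-1+2y$ for an integer $y\ge1$. By (9) and Lemma 5,
$$\rho\ge\frac{q^{sy}}{h\,\lambda_G}\cdot\frac Z{Z_0}\prod_v\frac{\lambda_v}{\xi_v},\qquad\text{and}\qquad \frac{q^{sy}}h\ge\frac{q^s}{a^e}. \tag{10}$$

We always have $Z/Z_0>1/4$. In types $D_r$ and $E_6$, the Euler products $Z$ and $Z_0$ differ in at most two degrees, each at least 4. In these types,
$$\frac Z{Z_0}\ge\prod_{v\ne\infty}\left(\frac{1-q_v^{-4}}{1+q_v^{-4}}\right)^2\ge(1-q^{-3})^4.$$
This exceeds $1/2$, and it exceeds $3/4$ for $q\ge3$.

*Case 1: $G$ is quasi-split or in rows 1–3.* It suffices to show $q^{s-\delta}\ge4a^e$. Note that $e=2$ forces $q\ge3$.

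In type $A_{n-1}$ with $n\ge6$, we have $\delta\le n(n-3)/2$, so $s-\delta\ge n-1$. The claim follows from $2^{n-1}\ge4n$ and $3^{n-1}\ge4n^2$. In type $A_4$ we have $s-\delta=14$, which suffices.

In the remaining types $\delta=0$ and $a\le4$. For $e=1$ and $e=2$, use $2^5\ge16$ and $3^5\ge64$. For $e=3$ we have $s=7$, and either $a=1$ or $q\ge5$.

*Case 2: row 10.* Here $e=1$, $a\le3$ and $q^{26}/\lambda_G>q^2+q+1$. So $\rho>7/6$.

*Case 3: rows 7–9, other than row 8 with $r$ odd.* Choose a quaternionic finite place $v$ by $(**)$. By (3), $\lambda_G\le2q^j\lambda_v$. Therefore
$$\rho>\frac{q^{s-j}}{4a^3}\ge\frac{q^7}{4a^3}>1,$$
since $a=1$ for $p=2$, and $3^7>256$.

*Case 4: row 6, or row 8 with $r$ odd.* Now $G$ is inner, so $e=1$ and $\infty$ splits completely in $\ell$.

In row 6 put $\theta=1$. In row 8 choose a quaternionic finite place $v$, and put $\theta=\lambda_v/(w_j\xi_v)$; then $\theta\ge1/a$ by (3). Since $q^s/c_r>q+1$, (10) gives
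$$\rho>(q+1)\,\frac Z{Z_0}\cdot\frac{q^{s(y-1)}\,\theta}h .$$
For $p=2$ we have $a=h=1$, so $\rho>3/2$. Let $p$ be odd, so that $(q+1)Z/Z_0>3$.

If $y\ge2$, then $q^{s(y-1)}\ge3^{7(y-1)}>4^{2y}\ge h/\theta$, and we are done.

If $y=1$, then $\nu=2$ by (5), and $h\le2$ by Lemma 6(b). So $\rho>3\theta/2$, which settles row 6. In row 8 there are three possibilities for $v$.

- If $v$ is unramified, then $\theta>7/4$ by (3) and (4).
- If $v$ is ramified of degree two, then $\lambda_v\ge w_j(q^2)\ge10\,w_j(q)$, so $\theta>2$.
- If $v$ is ramified of degree one, use (9) with $\Sigma=\{v\}$. This removes the factor $\xi_v$, and Lemma 6(b) gives $\rho>3/2$.

### Step 3. The case $x=0$ with $\ell$ minimal

We show that $\rho\ge1$, and that equality forces $\Gamma$ to be one of the lattices of Theorem 2.

**Quasi-split $G$.** By (8) and Lemmas 4 and 6(a), $\rho\ge\prod_v\lambda_v/\xi_v\ge1$.

If the exception of Lemma 3(a) occurs at a place $v$, then $q=q_v=2$ and $e=1$. So $v$ is simple, and taking $\Sigma=\{v\}$ gives $\rho\ge3$.

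Hence $\rho=1$ forces $\lambda_v=1$ for all $v$. Then $H$ is quasi-split, each $P_v$ has maximal volume, and $\Gamma=\Lambda$ by (8). This is (S) or (T).

**Non-quasi-split $G$.** Now $\nu\le2$, and the exception of Lemma 3(a) cannot occur. Let $R$ be the set of finite places where $H$ is not quasi-split. It is nonempty by (6), because $\Delta_\infty=\Delta$.

First suppose that $G$ is in row 1 and $|R|\ge2$. By (6), $\kappa$ divides the least common multiple of the local indices $\kappa_v$, $v\in R$. So each factor $q^i-1$ of $\lambda_G$ is matched by a factor $q_v^i-1$ in the table entry of some $v\in R$. Every $v\in R$ contributes a factor with $i=n-1$. Since $n\ge6$ and $a$ is the prime-to-$p$ part of $n$, we have $q^{n-1}-1>a^2$. Therefore
$$\prod_{v\in R}\lambda_v\ge\lambda_G\,(q^{n-1}-1)^{|R|-1}>\lambda_G\,a^{|R|},$$
and $\rho>1$. So in row 1 we may assume $|R|=1$, in which case $\kappa_v=\kappa$.

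Choose $v\in R$, quaternionic if $G$ is quaternionic. Let $\lambda'$ be the polynomial in the table for $H$ at $v$, and let $\delta'$ be its degree. Then $\lambda_v\ge\lambda'(q_v)$.

**Claim.** *One of the following holds:*

1. *$v$ is simple and $\lambda_v\ge\lambda_G$;*
2. *$\lambda_v>a\lambda_G$;*
3. *$G$ is in row 9, $r$ is even, and $v$ has degree one and splits in $\ell$.*

*Proof for $e=1$.* Suppose $\Delta_v=\Delta$. Then $\lambda'=\lambda_G$ as polynomials, unless $G$ is in row 6 and $v$ is quaternionic. In that case $\lambda'$ is $c_rw_j$, or is $u_{r-1}$ with $r\ge6$, and both exceed $c_r$. So alternative 1 holds if $\deg v=1$.

If $\deg v\ge2$, then (2) gives $\lambda_v>q^{2\delta}/2\ge aq^\delta>a\lambda_G$. Here $q^\delta\ge2a$, because $\delta\ge3$ always, and $\delta\ge n-1\geq5$ in type $A_{n-1}$.

Suppose $\Delta_v\ne\Delta$. Then $q_v\ge q^2$, so $\lambda_v/\lambda_G>q^{2\delta'-\delta}/2$ by (2). If $G$ is in row 2, then $\delta'\ge\delta$. If $G$ is an outer form in row 7 or 8, then $\delta'\ge r(r-1)/2$ and $\delta\le r^2/2$, so $2\delta'-\delta\ge7$. In both cases alternative 2 holds.

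*Proof for $e=2$.* Now $q\ge3$. If $v$ is the place $0$, then $\lambda'=\lambda_G$ and alternative 1 holds. Otherwise $v$ is unramified.

- If $G$ is in row 3, rows 1 and 2 give $\lambda_v\ge(q^{2m}-1)/(q+1)$. Hence $\lambda_v/\lambda_G\ge(q^m+1)/(q+1)>2m\ge a$.
- If $G$ is in row 9 with $r$ odd, then $\lambda_v>7\lambda_G$ by (3) and (4).
- Let $G$ be in row 9 with $r$ even. If $v$ is inert, then $\lambda_v\ge w_j>4\lambda_G$ by (3). If $v$ is split of degree at least 2, then $\lambda_v\ge u_{r-1}(q^2)>4\lambda_G$ by (2). What remains is alternative 3. ∎

In alternative 2, (9) gives $\rho>1$.

In alternative 1, take $\Sigma=\{v\}$. Lemma 6(a) gives
$$\rho\ge\frac{\lambda_v}{\lambda_G}\prod_{v'\ne v}\frac{\lambda_{v'}}{\xi_{v'}}\ge1. \tag{11}$$
Equality forces $R=\{v\}$, all parahorics to have maximal volume, and $\Gamma=\Lambda$. After translating $t$ if $e=1$, the place $v$ is $0$. This is (S).

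In alternative 3, $H$ is in row 7 at $v$, so $\lambda_v\ge u_{r-1}=\lambda_G$. Also $A\cong(\mathbb Z/2)^2$. Take $\Sigma=\{v\}$.

Since $\mathcal G=N\mathcal G_\infty$, a cocycle $z\in C(\Sigma)$ is determined by $z|_N$. This restriction factors through the tame fundamental group of $\mathbb P^1$ minus two points, which is procyclic and is generated by inertia above $v$. Its image is therefore cyclic and $\Delta$-stable. So it lies in $A^\Delta=\ker(\mathrm{Spin}\to\mathrm{SO})$, and $|C(\Sigma)|\le2$.

Suppose $P_v$ does not have maximal volume. Then $\lambda_v\ge(q+1)\lambda_G$. Indeed, this holds for non-maximal parahorics, including $\alpha=2$, since they have index at least $q+1$ in a larger one. It holds for $\alpha=r$ by (3), and for intermediate $\alpha$ by log-convexity. Hence $\rho\ge2$.

Suppose $P_v$ has maximal volume. Its vertex corresponds to one of the two Frobenius orbits made of one end node from each fork of the affine diagram. Let $\gamma\in\Gamma_\Sigma$ have $z_\gamma\ne0$. Then $z_\gamma$ maps inertia at $v$ onto $\ker(\mathrm{Spin}\to\mathrm{SO})$, so $\gamma$ swaps the two nodes of each fork. This changes the type of $P_v$, which is impossible.

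Thus $\Gamma_\Sigma=\Lambda$, and (11) holds again, with the same equality conditions. Multiplying $t$ by a square moves $v$ to $t=1$. This is (Q).

We have proved the lower bound, and that the list in Theorem 2 is exactly the list of minimizers.

## 6. Counting the minimizers

**The global group.** In each of (S), (Q) and (T), with $c$ fixed, the triple $(k,\infty,H)$ is determined up to isomorphism.

Indeed, isomorphisms of local fields preserve Brauer invariants. So $G$ determines $\chi_\infty$ up to a diagram automorphism commuting with $\Delta_\infty=\Delta$. Such an automorphism is defined over $k$ and does not change the isomorphism class of $H$.

In (S), equation (6) forces $\chi_0=-\chi_\infty$. In (Q), the two possibilities for $\chi_1$ are exchanged by the diagram involution, which fixes $\chi_\infty$. In (T), all $\chi_v$ vanish. Any two identifications of $H(k_\infty)$ with $G(F)$ differ by an automorphism of $G(F)$.

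**The parahorics.** Let $(P_v)$ and $(P'_v)$ be coherent families with $P_v'=g_vP_vg_v^{-1}$, where $g_v\in H^{\rm ad}(k_v)$ and almost all $g_v$ equal 1.

Let $T$ be a maximal torus of a Borel subgroup of the quasi-split form over $k$. Represent the class of $g_v$ in $H^1(k_v,\mu)$ by $\tau_v\in T^{\rm ad}(k_v)$, with almost all $\tau_v=1$. The group $T^{\rm ad}(k)$ is a product of copies of $k^\times$ and $\ell^\times$, and the rings of functions regular away from $\infty$ are principal ideal domains. So some $\tau\in T^{\rm ad}(k)$ has the same valuations as $\tau_v$ at all finite $v$.

Since $H^1(k,H)=1$, the class of $\tau$ is the class of some $g_0\in H^{\rm ad}(k)$. By $(*)$, the groups $g_0P_vg_0^{-1}$ and $P'_v$ have the same type for every $v$. By strong approximation, the two families are conjugate under $H^{\rm ad}(k)$.

By Lemma 3(b), each $H$ therefore gives one class of lattices $\Lambda(H)$. The only exception is ramified $\mathrm{SU}_{2m+1}$, where the two types of special vertex at $0$ give at most two classes.

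**The classes are distinct.** Consider one of the three exceptional families, and suppose an automorphism of $G(F)$ carries $\Lambda(H_1)$ to $\Lambda(H_2)$. By the Borel–Tits theorem [BT], it is induced by a field automorphism and an isomorphism of algebraic groups. So it extends to $G^{\rm ad}(F)$ and identifies the commensurators $H_1^{\rm ad}(k)$ and $H_2^{\rm ad}(k)$.

The groups $H_i$ are $k$-isotropic, being quasi-split or of type $D$ [H]. By [BT] again, the identification comes from an automorphism of $k$ and a semilinear isomorphism $H_1\to H_2$.

The automorphism of $k$ fixes $\infty$, the only place where the lattices are unbounded. It matches the associated fields and the non-quasi-split places. The isomorphism also matches the groups $P_v$, which are the closures of the lattices. These data distinguish the lattices on our list.

- For ramified $\mathrm{SU}_{2m+1}$, the place $0$ is fixed, and no symmetry of the affine diagram exchanges its two special vertices.
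- The non-quasi-split finite place is ramified in $\ell$ for (S), and unramified for (Q).
- For $e=3$, the cover $t=u^3$ is totally ramified at a finite place, while $t=u^3+cu$ with $c\ne0$ is not. For $q$ odd, the latter has two finite branch places if $-3c$ is a square, and one otherwise. For $q$ even there is only one class of $c\neq0$.

This completes the proof of Theorem 2. For split $G$, only (S) occurs, $H$ is split, and we may take $\Lambda(H)=G(\mathbb F_q[t])$. This proves Theorem 1. ∎
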